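\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Dimension-free quadratic transportation inequalities]{Dimension-free quadratic transportation inequalities for particle systems with measurable interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $N$ diffusions coupled through their drifts,
\[
dX^i(t)=b^i(t,X(t))\,dt+\sigma^i(t,X^i(t))\,dW^i(t),\qquad i=1,\dots,N.
\]
We prove Talagrand's quadratic transportation inequality on path space, with a constant independent of $N$, without assuming continuity or monotonicity of the interaction. The Lipschitz condition is replaced by an operator norm bound on the effect of deleting one particle. This covers pair forces in the subcritical $L^q(L^p)$ class on weighted graphs, rank-based models, and randomly coupled networks with discontinuous response. We also obtain dimension-free Wasserstein stability and, under confinement and weak interaction, exponential decay of relative entropy with constants independent of $N$.
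\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d,N\ge1$ be integers and let $T>0$. A configuration of $N$ particles is a point $x=(x^1,\dots,x^N)$ of the Euclidean space $\R^{dN}$. We equip $\Omega=C([0,T],\R^{dN})$ with the norm
\[
\|\omega\|:=\Big(\sum_{i=1}^N\sup_{t\le T}|\omega^i(t)|^2\Big)^{1/2},
\]
which dominates $\sup_t|\omega(t)|$. For probability measures on $\Omega$, or on $\R^{dN}$, write $\W_2$ for the quadratic Wasserstein distance and $H$ for the relative entropy. A law $\mu$ satisfies $T_2(C)$ when
\[
\W_2(\mu,\nu)^2\le C\,H(\nu|\mu)\quad\text{for every probability measure }\nu .
\]
This inequality, due to Talagrand \cite{Tal}, passes to product measures with the same constant. That is the source of its usefulness in high dimension. For a system of $N$ particles, a constant independent of $N$ means that every Lipschitz functional of the trajectories concentrates as it would for independent Brownian motions.

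We look for such a constant for the system
\begin{equation}\label{eq:sde}
X^i(t)=X^i(0)+\int_0^tb^i(s,X(s))\,ds+\int_0^t\sigma^i(s,X^i(s))\,dW^i(s),\qquad i=1,\dots,N,
\end{equation}
where the $W^i$ are independent Brownian motions in $\R^d$ and $b=(b^1,\dots,b^N)$ is only measurable. We write $\sigma$ for the block diagonal matrix with blocks $\sigma^i$. Fix $p,q\in(2,\infty)$ with $d/p+2/q<1$. For a Borel function $f$ on $[0,T]\times\R^{dN}$ put
\[
[f]_i:=\Big(\int_0^T\sup_{x}\Big(\int_{|y|\le1}|f(t,x^1,\dots,x^i+y,\dots,x^N)|^p\,dy\Big)^{q/p}dt\Big)^{1/q}.
\]
This norm measures integrability in the position of one particle, and it is finite for bounded $f$. All coefficients are Borel, and we make the following assumptions.
\begin{itemize}
\item[(A1)] There are $\lambda,M>0$ and a modulus of continuity $\varpi$ such that, for every $i$,
\[
\xi\cdot\sigma^i\xi\ge\lambda|\xi|^2,\quad|\sigma^i\xi|\le\lambda^{-1}|\xi|,\quad|\sigma^i(t,y)-\sigma^i(t,y')|\le\varpi(|y-y'|),\quad[\nabla\sigma^i]_i\le M,
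\]
where $\nabla\sigma^i$ is the weak spatial gradient.
\item[(A2)] $b=a+c$, where $a(t,\cdot):\R^{dN}\to\R^{dN}$ is $L$-Lipschitz and $a(\cdot,0)$ is bounded.
\item[(A3)] For every $i$ there is a decomposition $c=c_i+\beta_i$ into $\R^{dN}$-valued functions, with $c_i$ independent of $x^i$, and there is a function $\phi_i>0$ with $[\phi_i]_i\le M$, such that
\begin{equation}\label{eq:cavity}
\sum_{i=1}^N\frac{|\beta_i(t,x)\cdot z|^2}{\phi_i(t,x)^2}\le|z|^2\qquad\text{for all }t\in[0,T]\text{ and }x,z\in\R^{dN}.
\end{equation}
Moreover $|c|\le\Lambda\sum_i\phi_i$ for some finite $\Lambda$, which may depend on $N$.
\end{itemize}
The vector $\beta_i$ is the part of the drift of the whole system that is due to the presence of particle $i$. If $\phi_i\equiv B$, then \eqref{eq:cavity} says that the matrix with columns $\beta_i$, a finite difference analogue of the Jacobian of $c$, has operator norm at most $B$. We call $(d,p,q,T,\lambda,\varpi,L,M)$ the \emph{data}. They include neither $N$ nor $\Lambda$. The \emph{bounded additive case} is the one where $\sigma=I$ and $\phi_i\equiv B$ for all $i$.

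\begin{theorem}\label{thm:main}
Assume \emph{(A1)--(A3)}. For every initial law, \eqref{eq:sde} has a weak solution, unique in law among those with $\int_0^T|c(t,X(t))|^2dt<\infty$ a.s. Let $\mu_x$ be its law when $X(0)=x$, and let $\mu_{x,t}$ be the law of $X(t)$. There is a constant $K$, depending only on the data, with the following properties.
\begin{itemize}
\item[(i)] $\mu_x$ satisfies $T_2(2K^2T/\lambda^2)$ on $\Omega$. More generally, if the law of $X(0)$ satisfies $T_2(C_0)$, then the law of $X$ satisfies $T_2\big(K^2(C_0+2T/\lambda^2)\big)$.
\item[(ii)] $\W_2(\mu_x,\mu_y)\le K|x-y|$ for all $x,y\in\R^{dN}$.
\item[(iii)] $H(\mu_{x,t}|\mu_{y,t})\le K^2|x-y|^2/(2\lambda^2t)$ for all $x,y\in\R^{dN}$ and $t\in(0,T]$.
\end{itemize}
In the bounded additive case one can take $K=Ce^{C(L+B^2)T}$ with a universal constant $C$, so that $K$ does not depend on $d$ either.
\end{theorem}

The horizon and the strength of the interaction are arbitrary, and the particles need not be exchangeable. For instance, the theorem gives constants independent of $N$ for the drifts
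\[
b^i(x)=\frac1N\sum_{j\ne i}\mathsf k(x^i-x^j)\qquad\text{and}\qquad b^i(x)=\sum_jA_{ij}\sgn(x^j).
\]
Here $\mathsf k$ is any bounded Borel function or, if $d\ge2$, any Borel function with $|\mathsf k(y)|\le1+|y|^{-s}$ for some $s<1$. The matrix $A$ is only required to have bounded operator norm.

Under confinement the estimates are also uniform in time. In the next statement the norms $[\,\cdot\,]_i$ are computed with $T=1$, and $(P_t)$ is the semigroup of \eqref{eq:sde}.

\begin{theorem}\label{thm:long}
Let $\sigma=I$, and let \emph{(A2)} and \emph{(A3)} hold with all functions independent of time. Suppose that $(a(x)-a(y))\cdot(x-y)\le-\rho|x-y|^2$ for some $\rho>0$ and all $x,y$. There are constants $M_0,C>0$, depending only on $d,p,q,L,\rho$, such that the following holds if $M\le M_0$. The system has a unique invariant law $\pi$, the measures $\pi$ and $\mu_{x,t}$ satisfy $T_2(C)$, and for all laws $\nu,\nu'$ and all $t\ge0$,
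\[
\W_2(\nu P_t,\nu'P_t)\le Ce^{-\rho t/2}\,\W_2(\nu,\nu'),\qquad H(\nu P_t|\pi)\le Ce^{-\rho t}H(\nu|\pi).
\]
In the bounded additive case it suffices that $B\le\delta\rho^{3/2}/L$, with $\delta>0$ universal, and then $C$ depends only on $L$ and $\rho$.
\end{theorem}

Transportation inequalities for SDEs with Lipschitz or dissipative coefficients go back to Djellout, Guillin and Wu \cite{DGW}; see \cite{Pal,Ust} for the uniform norm. Dimension-free versions for Lipschitz particle systems were used by Delarue, Lacker and Ramanan \cite{DLR}. Measurable drifts were considered by Bartl and Tangpi \cite{BT} in dimension one, and by Bahlali, Mouchtabih and Tangpi \cite{BMT} in any fixed dimension. Suo, Yuan and Zhang \cite{SYZ} proved $T_2$ for Dini continuous drifts, and the weaker inequality $T_1$ for singular ones. The paper \cite{BMT} is our starting point. It is motivated by particle systems, but it applies Zvonkin's transformation in $\R^{dN}$, so that its constants and its integrability exponents both depend on $N$.

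For discontinuous interactions, the closest dimension-free result that we know is that of Pal and Sarantsev \cite{PS}, who improved on \cite{PSh}. It concerns rank-based models and relies on monotonicity of the drift or on reflection in a convex set. For singular mean-field kernels, propagation of chaos is proved in \cite{HRZ,Tom,CRT}, and concentration of the empirical measure in \cite{JZ}. For bounded kernels, an entropy-cost comparison with the mean-field limit is given in \cite{Huang}. These results do not give a transportation inequality for the law of the system. Logarithmic Sobolev inequalities uniform in $N$ are known for Gibbs measures of Coulomb gases \cite{GLNW,Ros}, and for non-equilibrium steady states with Lipschitz forces \cite{HKMR}. In Theorem \ref{thm:long} the invariant law need not be explicit or reversible, and the force need not be continuous. To our knowledge, both theorems are new already for mean-field systems with a general bounded measurable kernel.

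The proof rests on a formula for the derivative of $E_xF$ with respect to the initial position of one particle (Lemma \ref{lem:formula}). In this formula no derivative falls on $c$, and $\beta_i$ is paired with the gradient that is being estimated, so that \eqref{eq:cavity} closes the estimate after summation over $i$. We borrow three ideas. Deleting a particle by a change of measure is the partial Girsanov transform of Jabir, Talay and Toma\v sevi\'c \cite{JTT}; see also \cite{Tom}. The integration by parts is Bismut's \cite{Bis}. The passage from concentration to $T_2$ is Gozlan's theorem \cite{Goz}.

Section 2 contains the proofs. Section 3 verifies the assumptions for several models and shows some limits of the theorems.

\section{Transportation inequalities}

Unless we say otherwise, $C$ denotes a constant that depends only on the data and may change from line to line. We write $\nabla_v$ for the spatial derivative in the direction $v$, and $\mathcal E$ for the stochastic exponential. Taking $z=\beta_i$ in \eqref{eq:cavity} shows that $|\beta_i|\le\phi_i$.

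\subsection{Equation with smooth coefficients}
Call the system \emph{smooth} if $c$ and the $\beta_i$ are bounded, and if $\sigma,a,c,\beta_i$ have bounded spatial derivatives of every order $\ge1$. In this subsection the system is smooth and satisfies (A1)--(A3). Let $P_{t,x}$ be the law of the solution started from $x$ at time $t$, let $X$ be the canonical process, and let $(\F_s)$ be its filtration.

Let $\mathcal C_{t,t'}$ be the set of functions $F(\omega)=f(\omega(t_1),\dots,\omega(t_m))$ with $t\le t_1<\dots<t_m\le t'$ and $f\in C_b^\infty$. Write $\nabla_kf$ for the gradient in the $k$-th argument and $(\nabla_kf)^i$ for its $i$-th block. Put
\[
|\nabla F|_i:=\sum_k|(\nabla_kf)^i|,\qquad|\nabla F|:=\Big(\sum_i|\nabla F|_i^2\Big)^{1/2}.
\]
Then $|\nabla F|$ is the norm of the differential $dF$ in the dual of $\Omega$. In particular $|\nabla F|\le\Lip(F)$.

\begin{proposition}\label{prop:grad}
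There is a constant $K$, depending only on the data, such that
\begin{equation}\label{eq:grad}
|\nabla_xE_{t,x}F|\le K\big(E_{t,x}|\nabla F|^2\big)^{1/2}\qquad\text{for all }t,\ x\text{ and }F\in\mathcal C_{t,T}.
\end{equation}
In the bounded additive case one can take $K=Ce^{C(L+B^2)T}$ with $C$ universal.
\end{proposition}

We need two lemmas. The first uses Krylov's estimate in the following form. Let $dU=\varsigma(s,U)\,dW$ in $\R^d$, where $\varsigma$ is smooth in space and satisfies the first three bounds in (A1). If $p_0,q_0\in(1,\infty)$ and $d/p_0+2/q_0<2$, then for every starting point and starting time $t$,
\begin{equation}\label{eq:krylov}
E\int_t^T|g(s,U(s))|\,ds\le C\Big(\int_0^T\sup_y\|g(s,\cdot)\|_{L^{p_0}(B_1(y))}^{q_0}\,ds\Big)^{1/q_0},
\end{equation}
where $C$ depends only on $d,p_0,q_0,T,\lambda,\varpi$. See \cite[Theorems 1.1(i) and 3.1]{XXZZ}; the underlying $L^q(L^p)$ estimate holds for every $d\ge1$ \cite{DK}.

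Fix $r,r'$ such that $2<r<r'<\min(p,q)$ and $r'(d/p+2/q)<2$. Let $\hat P^i_{t,x}$ be the law of the solution of \eqref{eq:sde} with drift $a+c_i$ in place of $b$.

\begin{lemma}\label{lem:krylov}
For all $i,t,x$ and every Borel function $f$,
\begin{equation}\label{eq:kr}
\hat E^i_{t,x}\int_t^T|f(s,X(s))|^r\,ds\le C[f]_i^r .
\end{equation}
If $[f]_i\le M$ and $\ell>0$, then $\hat E^i_{t,x}\exp\big(\ell\int_t^T|f(s,X(s))|^2ds\big)$ is bounded in terms of $\ell$ and the data.
\end{lemma}

\begin{proof}
By the Markov property it suffices to prove \eqref{eq:kr} on $[t,t+h]$, for some $h$ depending only on the data. Consider the Lipschitz system
\[
dX=(a+c_i)(s,\tilde X)\,ds+\sigma(s,X)\,dW,\qquad dy=(a+c_i)^i(s,\tilde X)\,ds,
\]
with $X(t)=x$ and $y(t)=x^i$, where $\tilde X$ is obtained from $X$ by replacing $X^i$ with $y$. The process $\tilde X$ solves a closed equation driven by $(W^j)_{j\ne i}$, so it is independent of $W^i$. The difference $U=X^i-y$ solves
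\[
dU=\sigma^i(s,y(s)+U)\,dW^i,\qquad U(t)=0.
\]
Condition on $\tilde X$ and apply \eqref{eq:krylov} with $(p_0,q_0)=(p/r',q/r')$. The assumptions and the norm in \eqref{eq:krylov} are invariant under time-dependent translations. Hence
\[
E\int_t^T|f(s,X)|^{r'}ds\le C[f]_i^{r'}.
\]

Since $c_i(s,\tilde X)=c_i(s,X)$, the law of $X$ on $[t,t+h]$ becomes $\hat P^i_{t,x}$ under the density
\[
D=\mathcal E\Big(\int_t^\cdot\sigma^{-1}(s,X)\big(a(s,X)-a(s,\tilde X)\big)\cdot dW\Big)(t+h).
\]
The integrand is bounded by $L|U|/\lambda$. The $d$-dimensional martingale $U$ has bounded diffusion coefficient, so $E\exp(\sup_s|U(s)|^2/C)\le2$. For $h$ small, Novikov's condition therefore holds, and the moment of $D$ of order $r'/(r'-r)$ is at most $C$. H\"older's inequality gives \eqref{eq:kr}.

It follows that $\hat E^i_{t,x}\int_t^{t+h}|f|^2ds\le Ch^{1-2/r}[f]_i^2$ for all $t,x,h$. Khasminskii's lemma and the Markov property give the exponential moments.
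\end{proof}

We now describe the derivative formula. After a translation of time, we work on an interval $[0,h]$ under $P=P_{0,x}$. Let $F\in\mathcal C_{0,h}$ and $Y(s)=E[F|\F_s]$. If $t_1,\dots,t_l$ are the times $t_k\le s$, then $Y(s)=u(s,X(s);X(t_1),\dots,X(t_l))$, where
\[
u(s,y;x_1,\dots,x_l)=E_{s,y}f(x_1,\dots,x_l,X(t_{l+1}),\dots,X(t_m)).
\]
The function $u$ is $C_b^\infty$ in its space variables, uniformly in $s$. By It\^o's formula,
\begin{equation}\label{eq:YZ}
dY=Z\cdot\sigma\,dW,\qquad Z(s):=\nabla_yu(s,X(s);X(t_1),\dots,X(t_l)).
\end{equation}
Here and below the coefficients are evaluated along $X$.

Fix $i$ and a unit vector $e\in\R^{dN}$ supported in the $i$-th block. Put
\[
R=\mathcal E\Big(-\int_0^\cdot\sigma^{-1}\beta_i\cdot dW\Big),\qquad\hat W=W+\int_0^\cdot\sigma^{-1}\beta_i\,ds .
\]
Then $R(h)P$ is the law $\hat P=\hat P^i_{0,x}$, and $\hat W$ is a Brownian motion under $\hat P$. Let $J$ solve
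\[
dJ=(\nabla_J\sigma)\,d\hat W,\qquad J(0)=e.
\]
Because $\sigma^j$ depends only on $x^j$, the process $J$ stays in the $i$-th block. Finally, put
\[
G_k=\nabla_kf\cdot J(t_k),\qquad S(s)=\frac1s\int_0^s\sigma^{-1}\big(J(v)-v\,\nabla_{J(v)}a\big)\cdot d\hat W(v).
\]

\begin{lemma}\label{lem:formula}
With this notation,
\begin{equation}\label{eq:formula}
\nabla_eE_{0,x}F=\int_0^1E\Big[\sum_kR\Big(\frac{t_k}\tau\wedge h\Big)G_k\Big]d\tau+\int_0^hE\big[R\,Z\cdot\nabla_Ja\big](s)\,ds+\int_0^hE\big[R\,S\,\beta_i\cdot Z\big](s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Smoothness ensures that all variables below have moments of every order. By \eqref{eq:YZ},
\begin{equation}\label{eq:Yhat}
dY=Z\cdot\sigma\,d\hat W-\beta_i\cdot Z\,ds .
\end{equation}
Hence, for every $x$,
\begin{equation}\label{eq:duhamel}
E_{0,x}F=\hat E_{0,x}F+\int_0^h\hat E_{0,x}[\beta_i\cdot Z](s)\,ds .
\end{equation}
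We differentiate this identity in the direction $e$. The derivative of the integrand is bounded uniformly in $s$, so we may differentiate under the integral.

Let $\theta$ be a deterministic Lipschitz function with $\theta(0)=1$, and put $\eta=\sigma^{-1}(\dot\theta J-\theta\nabla_Ja)$. Under $\hat P$, move the initial point in the direction $e$ and move $\hat W$ in the direction $\int_0^\cdot\eta\,ds$. The resulting first variation $V$ of $X$ solves
\[
dV=\nabla_V(a+c_i)\,ds+(\nabla_V\sigma)\,d\hat W+\sigma\eta\,ds,\qquad V(0)=e.
\]
Since $\nabla_Jc_i=0$, the solution is $V=\theta J$. Integration by parts on Wiener space gives, for $\Phi\in\mathcal C_{0,h}$,
\begin{equation}\label{eq:ibp}
\nabla_e\hat E_{0,x}\Phi=\hat E[d\Phi(\theta J)]+\hat E\Big[\Phi\int_0^h\sigma^{-1}(\theta\nabla_Ja-\dot\theta J)\cdot d\hat W\Big].
\end{equation}

First take $\Phi=F=Y(h)$ and $\theta\equiv1$. Put $\Gamma=\int_0^\cdot\sigma^{-1}\nabla_Ja\cdot d\hat W$. By \eqref{eq:Yhat} and It\^o's formula for $Y\Gamma$,
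\begin{equation}\label{eq:one}
\nabla_e\hat E_{0,x}F=\sum_k\hat EG_k+\hat E\int_0^h\big(Z\cdot\nabla_Ja-\Gamma\,\beta_i\cdot Z\big)\,ds .
\end{equation}

Next fix $s\in(0,h)$ different from the $t_k$. Take $\Phi=(\beta_i\cdot Z)(s)$ and $\theta(v)=(1-v/s)_+$. The stochastic integral in \eqref{eq:ibp} equals $\Gamma(s)+S(s)$. As $\theta(s)=0$, the factor $\beta_i(s,X(s))$ is not differentiated, and only the dependence of $Z(s)$ on the earlier positions $X(t_k)$ contributes to $d\Phi(\theta J)$. To identify this contribution, let $Y_k(s)=E[G_k|\F_s]$ for $s\ge t_k$. Then $Y_k=\nabla_{x_k}u\cdot J(t_k)$, and
\[
dY_k=Z_k\cdot\sigma\,dW,\qquad Z_k=\nabla_y\big(\nabla_{x_k}u\cdot J(t_k)\big).
\]
Thus $Z_k(s)$ is the derivative of $Z(s)$ with respect to $X(t_k)$ in the direction $J(t_k)$, and
\begin{equation}\label{eq:two}
\nabla_e\hat E_{0,x}[\beta_i\cdot Z](s)=\sum_{k:\,t_k<s}\Big(1-\frac{t_k}s\Big)\hat E[\beta_i\cdot Z_k](s)+\hat E[(\Gamma+S)\,\beta_i\cdot Z](s).
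\end{equation}

The second derivatives of $u$ in $Z_k$ disappear after integration in $s$. Indeed, \eqref{eq:Yhat} also holds for $(Y_k,Z_k)$. So for $v\in[t_k,h]$,
\[
\int_v^h\hat E[\beta_i\cdot Z_k](s)\,ds=\hat EY_k(v)-\hat EG_k=E[R(v)G_k]-\hat EG_k .
\]
Since $(1-t_k/s)_+=\int_0^11_{\{s>t_k/\tau\}}\,d\tau$, Fubini's theorem yields
\begin{equation}\label{eq:three}
\int_{t_k}^h\Big(1-\frac{t_k}s\Big)\hat E[\beta_i\cdot Z_k](s)\,ds=\int_0^1E\Big[R\Big(\frac{t_k}\tau\wedge h\Big)G_k\Big]d\tau-\hat EG_k .
\end{equation}
Insert \eqref{eq:one}--\eqref{eq:three} into the derivative of \eqref{eq:duhamel}. The terms $\hat EG_k$ cancel, and so do the terms containing $\Gamma$. As $\hat E[\,\cdot\,]=E[R(s)\,\cdot\,]$ on $\F_s$, what remains is \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grad}]
Let $h\le T$, and let $K_h$ be the least constant for which \eqref{eq:grad} holds for all $x$ and all $F\in\mathcal C_{t,t'}$ with $t'-t\le h$. It is finite, because the Jacobian of the flow of a smooth system has moments bounded uniformly in the starting point. We first bound $K_h$ by the data when $h$ is small. The estimates below increase with $h$, so we may take $[t,t']=[0,h]$ and use the notation of Lemma \ref{lem:formula}.

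Write $\|\cdot\|_2$ for the norm of $L^2(P)$, and put $\gamma=\|\,|\nabla F|\,\|_2$. The definition of $K_h$, applied at time $s$ to $f$ with its first $l$ arguments frozen, gives
\begin{equation}\label{eq:Zbound}
|Z(s)|^2\le K_h^2\,E\big[|\nabla F|^2\big|\F_s\big],\qquad\text{hence}\qquad\|Z(s)\|_2\le K_h\gamma .
\end{equation}

\emph{Step 1: moments.} Under $\hat P$, the semimartingales $\log R$ and $\log|J|$ start from $0$. Their drifts and quadratic variations have densities bounded by $C(\phi_i^2+|\nabla\sigma^i|^2)$. By Lemma \ref{lem:krylov} and the exponential martingale inequality, the variables $\sup_sR$, $\sup_sR^{-1}$ and $\sup_s|J|$ have $\hat P$-moments of every order, bounded in terms of the order and the data. The same is true under $P=R(h)^{-1}\hat P$. By the Burkholder--Davis--Gundy inequality, so is the statement for $\sqrt s\,S(s)$, uniformly in $s$.

Put $\psi_i(s)=(\hat E\phi_i(s,X(s))^r)^{1/r}$, $\alpha=\frac12-\frac1r$ and $\varepsilon=Mh^\alpha$. Lemma \ref{lem:krylov} gives $\int_0^h\psi_i^r\,ds\le CM^r$. By H\"older's inequality under $\hat P$,
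\begin{equation}\label{eq:mom}
\|R\,S\,\phi_i\|_2^2(s)=\hat E[R\,S^2\phi_i^2](s)\le\frac Cs\psi_i(s)^2,\qquad
\|R(s)-1\|_2^2\le C\hat E\int_0^hR\phi_i^2\,dv\le C\varepsilon^2 .
\end{equation}

\emph{Step 2: summation over the particles.} The first term of \eqref{eq:formula} is at most
\[
E\big[\sup_sR\,\sup_s|J|\;|\nabla F|_i\big]\le C\|\,|\nabla F|_i\|_2
\]
in absolute value. These bounds, indexed by $i$, form a vector of Euclidean norm at most $C\gamma$.

Since $J$ lies in the $i$-th block, the second term is at most $C\int_0^h\|(\nabla a^*Z)^i(s)\|_2\,ds$. By Minkowski's inequality and \eqref{eq:Zbound}, the corresponding vector has norm at most $CLhK_h\gamma$.

For the third term put $\zeta_i(s)=\|\phi_i^{-1}\beta_i\cdot Z\|_2(s)$. All these norms are taken under the same measure $P$. Therefore \eqref{eq:cavity} and \eqref{eq:Zbound} give
\[
\sum_i\zeta_i(s)^2\le\|Z(s)\|_2^2\le K_h^2\gamma^2 .
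\]
By \eqref{eq:mom}, the square of the third term is at most
\[
C\Big(\int_0^hs^{-1/2}\psi_i\zeta_i\,ds\Big)^2\le C\int_0^hs^{-\alpha}\psi_i^2\,ds\int_0^hs^{\alpha-1}\zeta_i^2\,ds\le CM^2h^\alpha\int_0^hs^{\alpha-1}\zeta_i^2\,ds .
\]
The last step is H\"older's inequality with exponents $r/2$ and $1/(2\alpha)$. Summing over $i$, we find that the third vector has norm at most $C\varepsilon K_h\gamma$.

None of these bounds depends on the choice of $e$ in the $i$-th block. It follows that
\begin{equation}\label{eq:close}
K_h\le C+C(Lh+\varepsilon)K_h .
\end{equation}
Since $K_h<\infty$, there are $h>0$ and $K_0\ge1$, depending only on the data, such that $K_h\le K_0$.

\emph{Step 3: iteration.} Let $K(t,t')$ be the least constant in \eqref{eq:grad} for starting time $t$ and $F\in\mathcal C_{t,t'}$. For $t<s<t'$, the function $Y(s)$ belongs to $\mathcal C_{t,s}$ and has the same mean as $F$. It satisfies
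\[
|\nabla Y(s)|_i\le E\big[|\nabla F|_i\big|\F_s\big]+|Z^i(s)|.
\]
Hence $K(t,t')\le K(t,s)(1+K(s,t'))$, and \eqref{eq:grad} holds with $K=(2K_0)^{\lceil T/h\rceil}$.

\emph{Step 4: the bounded additive case.} Here $J\equiv e$ and $|\beta_i|\le B$. If $(L+B^2)h\le1$, the moments of $\sup_sR^{\pm1}$ and $\sqrt s\,S(s)$ have universal bounds, and Lemma \ref{lem:krylov} is not needed. We have $\psi_i\equiv B$, and the third vector has norm at most $CB\int_0^hs^{-1/2}K_h\gamma\,ds$. So \eqref{eq:mom} and \eqref{eq:close} hold with universal constants and $\varepsilon=B\sqrt h$. We obtain a universal $K_0$ as soon as $(L+B^2)h$ is below a universal threshold. Step 3 gives the stated value of $K$.
\end{proof}

\begin{remark}
We use no result of \cite{BMT}. In its arXiv version of March 2020, Proposition 2 states a $T_2$ constant that does not depend on the bounded drift. This cannot hold: for $b(x)=\theta\tanh(\theta x)$, $\sigma=1$ and $X(0)=0$, the variance of $X(T)$ is $T+\theta^2T^2$. The difficulty is that Gronwall's lemma is applied there on a random clock whose range is unbounded. Note also that (A1) asks for a uniform local bound on $\nabla\sigma^i$, whereas \cite{BMT} asks only for local integrability.
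\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

We write $E_x$ for the expectation under $\mu_x$.

\emph{Step 1: three inequalities for smooth systems.} We claim that, for bounded Lipschitz $F$ on $\Omega$,
\begin{equation}\label{eq:lip}
|E_xF-E_yF|\le K\Lip(F)|x-y|,\qquad\log E_xe^{F-E_xF}\le\frac{K^2T}{2\lambda^2}\Lip(F)^2 .
\end{equation}
For $F\in\mathcal C_{0,T}$ the first bound follows from \eqref{eq:grad}. The same estimate gives $|Z|\le K\Lip(F)$ in \eqref{eq:YZ}. So $\langle Y\rangle(T)\le K^2T\lambda^{-2}\Lip(F)^2$, which proves the second bound. Piecewise linear interpolation is a contraction of $\Omega$. Composing with it and then mollifying, we approximate any bounded Lipschitz $F$, boundedly and pointwise, by elements of $\mathcal C_{0,T}$ whose Lipschitz constants are at most $\Lip(F)$. This proves \eqref{eq:lip}.

We also claim that, for $f\in C_b^\infty(\R^{dN})$ with $\inf f>0$,
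\begin{equation}\label{eq:harnack}
E_x\log f(X(t))\le\log E_yf(X(t))+\frac{K^2|x-y|^2}{2\lambda^2t}.
\end{equation}
We follow R\"ockner and Wang \cite{RW}. Put $v(s,z)=\log E_{s,z}f(X(t))$ and $x_s=y+\frac st(x-y)$. Let $\Psi(s)=E_{x_s}v(s,X(s))$ and $g(s)^2=E_{x_s}|\nabla v(s,X(s))|^2$. Along $X$, the process $v(s,X(s))$ has drift $-\frac12|\sigma^*\nabla v|^2$. Together with \eqref{eq:grad}, this gives for almost every $s$
\[
\Psi'(s)\le-\frac{\lambda^2}2g(s)^2+\frac{K|x-y|}t\,g(s)\le\frac{K^2|x-y|^2}{2\lambda^2t^2}.
\]
Integration over $[0,t]$ yields \eqref{eq:harnack}.

\emph{Step 2: well-posedness and approximation.} Now assume only (A1)--(A3). Let $\chi_n$ be compactly supported mollifiers on $\R^{dN}$. The functions $a*\chi_n$ and $\sigma*\chi_n$ satisfy (A1) and (A2) with the same constants, and they converge uniformly to $a$ and $\sigma$. Let $c'$ be bounded and continuous in $x$. By \cite[Theorems 7.2.1, 10.2.2 and 11.1.4]{SV}, the martingale problem for $(a+c',\sigma)$ is well posed, and its solution is the weak limit of the solutions for $(a*\chi_n+c',\sigma*\chi_n)$. Let $P^0_{t,x}$ be the solution for $c'=0$.

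Lemma \ref{lem:krylov} with $c=0$ and this weak convergence show that \eqref{eq:kr} holds under $P^0_{t,x}$, for every $i$, when $f$ is bounded and continuous in $x$. The expected occupation measure of $P^0_{t,x}$ is absolutely continuous, by the usual Krylov estimate in $\R^{dN}$. Truncation and mollification do not increase $[f]_i$. So Fatou's lemma extends \eqref{eq:kr} to all Borel $f$.

Since $|c|\le\Lambda\sum_i\phi_i$, Khasminskii's lemma shows that $\int_0^T|c|^2ds$ has all exponential moments under $P^0_{0,x}$. Girsanov's theorem then gives existence, with
\[
\mu_x=\mathcal E\Big(\int_0^\cdot\sigma^{-1}c\cdot dW\Big)(T)\;P^0_{0,x}.
\]
After stopping $\int|c|^2ds$, it also gives uniqueness in the stated class. The family is Markov, and a random initial point is handled by conditioning.

Let $I_n$ be a Borel set equal, up to a null set, to the set of times at which the suprema in the definitions of $[\phi_1]_1,\dots,[\phi_N]_N$ are all at most $n$. Put
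\[
c^{(n)}=1_{I_n}(t)\,c*\chi_n,\qquad\beta_i^{(n)}=1_{I_n}(t)\,\beta_i*\chi_n,\qquad\phi_i^{(n)}=(\phi_i^2*\chi_n)^{1/2}.
\]
The first two functions are bounded together with all their spatial derivatives, and their difference does not depend on $x^i$. Minkowski's inequality in $L^{p/2}$ gives $[\phi_i^{(n)}]_i\le M$. By the Cauchy--Schwarz inequality,
\[
|\beta_i^{(n)}\cdot z|^2\le(\phi_i^{(n)})^2\,\big(\phi_i^{-2}|\beta_i\cdot z|^2\big)*\chi_n ,
\]
so \eqref{eq:cavity} is preserved. Thus $c^{(n)}$ satisfies (A3) with the same $M$ and $\Lambda$. If $\phi_i\equiv B$, then $\phi_i^{(n)}\equiv B$.

We have $c^{(n)}\to c$ almost everywhere, and $E^0_{0,x}\int_0^T|c^{(n)}|^rds$ is bounded in $n$ by \eqref{eq:kr}. As $r>2$, it follows that $E^0_{0,x}\int_0^T|c^{(n)}-c|^2ds\to0$. The Girsanov densities therefore converge in probability, and hence in $L^1$, since they all have mean one. So the laws with coefficients $(a+c^{(n)},\sigma)$ converge to $\mu_x$ in total variation. Each of them is a weak limit of laws of smooth systems with the same data. Consequently \eqref{eq:lip} and \eqref{eq:harnack} hold under (A1)--(A3). By truncation, \eqref{eq:lip} extends to all Lipschitz $F$. In particular $\mu_x$ has finite moments. Assertion (iii) follows from \eqref{eq:harnack} and the variational formula for the entropy.

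\emph{Step 3: independent copies.} Taken together, $n$ independent copies of \eqref{eq:sde} form a system of $nN$ particles that satisfies (A1)--(A3) \emph{with the same data}. Indeed, each $\beta_i$ is supported in its own copy, and \eqref{eq:cavity} is additive over the copies. So \eqref{eq:lip} holds on $\Omega^n$, equipped with the $\ell^2$ product norm, with the same $K$.

Suppose that the initial law $\mu_0$ satisfies $T_2(C_0)$; for a Dirac mass, $C_0=0$. By tensorization and \cite{BG}, every Lipschitz function $G$ on $(\R^{dN})^n$ satisfies
\[
\log\int e^{G}d\mu_0^{\otimes n}\le\int G\,d\mu_0^{\otimes n}+\frac{C_0}4\Lip(G)^2 .
\]
Apply this to $G(x)=E_xF$ and combine it with \eqref{eq:lip}. If $\mu$ is the law of $X$ and $C_1=K^2(C_0+2T/\lambda^2)$, we obtain
\[
\log\int e^{F}d\mu^{\otimes n}\le\int F\,d\mu^{\otimes n}+\frac{C_1}4\Lip(F)^2\qquad\text{for all }n\text{ and all Lipschitz }F .
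\]
Let $\mu^{\otimes n}(A)\ge1/2$, and let $A^s$ be the $s$-neighbourhood of $A$. Taking for $F$ multiples of the distance to $A$ gives
\[
\mu^{\otimes n}(A^s)\ge1-e^{-(s-s_0)^2/C_1}\qquad\text{for }s\ge s_0:=\sqrt{C_1\log2}.
\]
Gozlan's theorem \cite{Goz} states that a law on a Polish space with finite second moment, which has this property for every $n$, satisfies $T_2(C_1)$. This proves (i).

For (ii) we use the test function from the proof of that theorem, namely
\[
F_n(\omega_1,\dots,\omega_n)=\W_2\Big(\frac1n\sum_l\delta_{\omega_l},\mu_y\Big).
\]
It is $n^{-1/2}$-Lipschitz. The initial points $(x,\dots,x)$ and $(y,\dots,y)$ are at distance $\sqrt n|x-y|$, so \eqref{eq:lip} gives
\[
\int F_n\,d\mu_x^{\otimes n}-\int F_n\,d\mu_y^{\otimes n}\le K|x-y| .
\]
By the law of large numbers for empirical measures in $\W_2$, the left side tends to $\W_2(\mu_x,\mu_y)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:long}}

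Note that $\rho\le L$. We may assume $M\le1$, and we first let the system be smooth. Let $h$ be so small that $K_h\le K_0$ and $Lh\le1$. Apply Lemma \ref{lem:formula} to $F=f(X(h))$, and write $\xi=\nabla f(X(h))$ and $\gamma=\|\xi\|_2$. Here $J\equiv e$. By \eqref{eq:mom}, replacing $R$ by $1$ in the first two terms of \eqref{eq:formula} produces an error whose Euclidean norm over the blocks is at most $C\varepsilon\gamma$. The third term has the same bound, by Step 2 of the proof of Proposition \ref{prop:grad}. Therefore
\begin{equation}\label{eq:exp}
\Big|\nabla P_hf(x)-E\xi-\int_0^hE[\nabla a^*Z](s)\,ds\Big|\le C\varepsilon\gamma .
\end{equation}
The same estimate, started at time $s$, gives $\|Z(s)-E[\xi|\F_s]\|_2\le C(Lh+\varepsilon)\gamma$. Substituting this into \eqref{eq:exp}, we get
\[
\big|\nabla P_hf(x)-E[(I+Q)\xi]\big|\le C(L^2h^2+\varepsilon)\gamma,\qquad Q:=\int_0^h\nabla a^*(X(s))\,ds .
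\]
By dissipativity, $|(I+Q)z|^2\le(1-2\rho h+L^2h^2)|z|^2$ for every $z$. Hence
\[
|\nabla P_hf|\le\big(1-\rho h+C(L^2h^2+\varepsilon)\big)\big(P_h|\nabla f|^2\big)^{1/2}.
\]
Choose $h$ with $CL^2h\le\rho/4$, and then $M_0$ with $CM_0h^\alpha\le\rho h/4$. In the bounded additive case $C$ is universal and $\varepsilon=B\sqrt h$. There we take for $h$ a small universal multiple of $\rho/L^2$, and the second condition becomes $B\le\delta\rho^{3/2}/L$. In both cases the factor is at most $e^{-\rho h/2}$. Iterating, and using $K_h\le K_0$ on the remaining interval, we obtain
\[
|\nabla P_tf|\le Ce^{-\rho t/2}\big(P_t|\nabla f|^2\big)^{1/2}\qquad\text{for all }t\ge0 .
\]
The martingale $P_{t-s}f(X(s))$, $s\le t$, therefore has quadratic variation at most $C\rho^{-1}\Lip(f)^2$. Thus
\[
\Lip(P_tf)\le Ce^{-\rho t/2}\Lip(f),\qquad\log P_te^{f}\le P_tf+C\rho^{-1}\Lip(f)^2 .
\]

Mollification and the formation of independent copies preserve dissipativity. So Steps 2 and 3 of the proof of Theorem \ref{thm:main} apply to these two inequalities. They show, without smoothness, that $\mu_{x,t}$ satisfies $T_2(C)$ and that $\W_2(\mu_{x,t},\mu_{y,t})\le Ce^{-\rho t/2}|x-y|$. Integration against an optimal coupling gives the contraction for general $\nu,\nu'$.

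Banach's fixed point theorem now provides an invariant law $\pi$ with finite second moment. We have $\mu_{x,t}\to\pi$ for every $x$, so there is no other invariant law. The measure $\pi$ satisfies $T_2(C)$ because this inequality is stable under weak limits \cite[Lemma 2.2]{DGW}. Finally, for $t\ge1$, Theorem \ref{thm:main}(iii) and the joint convexity of the entropy give
\[
H(\nu P_t|\pi)\le C\,\W_2(\nu P_{t-1},\pi)^2\le Ce^{-\rho t}\,\W_2(\nu,\pi)^2\le Ce^{-\rho t}H(\nu|\pi).
\]
For $t\le1$ we use $H(\nu P_t|\pi)\le H(\nu|\pi)$. \hfill$\Box$

\section{Examples}

In the first three subsections, $\sigma$ and $a$ are arbitrary subject to (A1) and (A2), and we verify (A3). The examples can be added to one another: if $c$ and $c'$ satisfy (A3) with weights $\phi_i$ and $\phi_i'$, then $c+c'$ satisfies it with weights $2(\phi_i+\phi_i')$.

\subsection{Particles with singular pair interaction}
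Let
\[
c^i(t,x)=\sum_{j\ne i}w_{ij}\,\mathsf k_{ij}(t,x^i-x^j),
\]
where the weights $w_{ij}\ge0$ have row and column sums at most one. Assume that
\[
\sup_y\|\mathsf k_{ij}(t,\cdot)\|_{L^p(B_1(y))}\le\kappa(t)\quad\text{for all }i,j,\qquad\kappa\in L^q([0,T]).
\]
This includes mean-field systems, lattice systems and normalized interactions on regular graphs of any degree. Let $\beta_i$ collect the terms that involve $x^i$. Thus $\beta_i^i=c^i$, and $\beta_i^j=w_{ji}\mathsf k_{ji}(t,x^j-x^i)$ for $j\ne i$. Put
\[
\Phi_i^2=\sum_{j\ne i}w_{ij}|\mathsf k_{ij}(t,x^i-x^j)|^2+\sum_{j\ne i}w_{ji}|\mathsf k_{ji}(t,x^j-x^i)|^2 .
\]
The Cauchy--Schwarz inequality gives $|\beta_i\cdot z|^2\le\Phi_i^2\big(|z^i|^2+\sum_jw_{ji}|z^j|^2\big)$, and the brackets sum over $i$ to at most $2|z|^2$. Minkowski's inequality gives $[\Phi_i]_i\le\sqrt2\|\kappa\|_{L^q}$. So (A3) holds with $\phi_i=\sqrt2\,\Phi_i+\eta$ for any constant $\eta>0$, and any $M>2\|\kappa\|_{L^q}$ is admissible. For $d\ge2$ and $|\mathsf k_{ij}(t,y)|\le1+|y|^{-s}$ with $0<s<1$, take $p\in(d,d/s)$ and $q$ large.

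Here is a typical consequence, valid for every system covered by Theorem \ref{thm:main}.

\begin{corollary}
Let the initial law satisfy $T_2(C_0)$, and put $C_1=K^2(C_0+2T/\lambda^2)$. Let $\mathsf m=\frac1N\sum_i\delta_{X^i}$, and let $\nu$ be a law on $C([0,T],\R^d)$ with finite second moment. Then, for every $s>0$,
\[
P\big(|\W_2(\mathsf m,\nu)-E\,\W_2(\mathsf m,\nu)|\ge s\big)\le2e^{-Ns^2/C_1}.
\]
\end{corollary}

\begin{proof}
The functional $\W_2(\mathsf m,\nu)$ is $N^{-1/2}$-Lipschitz on $\Omega$. Apply the Laplace transform bound in Step 3 of the proof of Theorem \ref{thm:main}, with $n=1$.
\end{proof}

The constant is the same for all deterministic initial configurations, including the one in which every particle starts at the same point.

\subsection{Rank-based particles}
Let $d=1$ and $c^i(x)=\delta_{r_i}$, where $r_i$ is the rank of $x^i$ and ties are broken by the labels. Put $\Delta_k=\delta_k-\delta_{k-1}$, and
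\[
s_m=\sum_{k>m}\Delta_k^2,\qquad D^2=\max_m\,ms_m .
\]
Define $c_i$ by $c_i^i=0$ and by ranking the other particles after deleting particle $i$. If $z_{(k)}$ is the coordinate of $z$ that belongs to the particle of rank $k$, then
\[
\beta_i\cdot z=\delta_{r_i}z^i+\sum_{k>r_i}\Delta_kz_{(k)} .
\]
We use the usual proof of the weighted Hardy inequality. The Cauchy--Schwarz inequality gives
\[
\Big(\sum_{k>m}\Delta_kz_{(k)}\Big)^2\le2\sqrt{s_m}\sum_{k>m}\sqrt{s_{k-1}}\,z_{(k)}^2,
\]
and $\sum_{m<k}\sqrt{s_m}\le2D\sqrt{k-1}$. The sum over $m$ is therefore at most $4D^2|z|^2$. So (A3) holds with $\phi_i\equiv\max_k|\delta_k|+2D$.

If $\delta_k=g(k/N)$ with $g'\in L^2(0,1)$, then $D\le\|g'\|_{L^2}$. For the Atlas model, where only $\delta_1$ is nonzero, $D=|\delta_1|$. In both cases the law of the labelled particles satisfies $T_2$ uniformly in $N$. For labelled particles, \cite{PS} obtains such a bound in the weaker norm $\sup_t|\omega(t)|$, assuming that $\sigma=I$ and $\delta_1\ge\delta_2\ge\cdots$. No ordering of the drifts is needed here.

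\subsection{Signed couplings and nonlinear mean fields}
Let $d=1$ and $c^i(t,x)=\sum_jA_{ij}g_j(t,x^j)$, with Borel functions $|g_j|\le1$. Take for $\beta_i$ the $i$-th column of $A$ multiplied by $g_i(t,x^i)$. Then
\[
\sum_i|\beta_i\cdot z|^2\le|A^*z|^2,
\]
so (A3) holds with $\phi_i\equiv\|A\|_{\mathrm{op}}$.

If the $A_{ij}$ are independent centred Gaussian variables with variance $1/N$, then $\|A\|_{\mathrm{op}}\le3$ with probability at least $1-e^{-N/2}$. On this event, Theorem \ref{thm:main} applies with constants independent of $N$ to
\[
dX=\big(-X+\theta A\sgn(X)\big)\,dt+dW ,
\]
where the sign is taken coordinatewise. This is a noisy version of the network of \cite{SCS} with infinite gain. Theorem \ref{thm:long} applies too when $|\theta|$ is below a universal threshold. The absolute row sums of $A$ are of order $\sqrt N$, so it is essential here that \eqref{eq:cavity} allows cancellations.

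The dependence on the other particles may also be nonlinear. Let $d$ be arbitrary and $c^i(t,x)=\mathsf b(t,x^i,\frac1N\sum_j\delta_{x^j})$. Assume that $|\mathsf b|\le B_0$ and that $\mathsf b$ is $B_1$-Lipschitz in the measure for the distance $\sup_A|m(A)-m'(A)|$. Define $c_i$ by $c_i^i=0$ and by moving $x^i$ to the origin in the other components. Then $|\beta_i\cdot z|\le B_0|z^i|+B_1N^{-1/2}|z|$, and (A3) holds with $\phi_i\equiv B_0+B_1$.

\subsection{Limits of the results}
A bound on each component of the drift cannot replace \eqref{eq:cavity}. Take $d=1$, $\sigma=I$, $X(0)=0$ and $b^i(x)=\sgn(\sum_jx^j)$. The process $\xi=N^{-1/2}\sum_jX^j$ is a Brownian motion with drift $\sqrt N\sgn\xi$. It is symmetric, and Tanaka's formula gives $E|\xi(T)|\ge\sqrt NT$. Since $\xi(T)$ is a $1$-Lipschitz functional, $T_2(C)$ would bound its variance by $C/2$. So $C\ge2NT^2$.

For assertion (ii), the restriction $s<1$ on the singularity is optimal. Take $N=1$, $d\ge2$, $\sigma=I$ and $b(x)=\theta x/|x|^2$, with $\theta>0$ arbitrarily small. Let $\vartheta\in(0,1)$ solve $\vartheta(\vartheta+d-2+2\theta)=d-1$. The function $g(x)=|x|^{\vartheta-1}x_1$ is annihilated by the generator, and $|X|$ is a Bessel process of dimension $d+2\theta>2$. So $g(X)$ is a martingale when $X(0)\ne0$, and $E_x|X(T)|^{2\vartheta-2}$ is bounded in $x$. By homogeneity,
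\[
|g(y)-g(y')|\le C|y-y'|\big(|y|^{\vartheta-1}+|y'|^{\vartheta-1}\big).
\]
For $x=(\epsilon,0,\dots,0)$, the Cauchy--Schwarz inequality now gives $2\epsilon^\vartheta\le C\,\W_2(\mu_x,\mu_{-x})$. This contradicts (ii) as $\epsilon\to0$.

We do not know whether (i) remains true, uniformly in $N$, for critical kernels such as the Biot--Savart kernel. The method also leaves open rank-based drifts with a jump in the bulk, and irregular diffusion coefficients that depend on the other particles.

\end{document}
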